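\documentclass[a4paper, DIV=13, abstracton]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\gH}{\operatorname{H}}
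\newcommand{\tH}{\widetilde{\operatorname{H}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\spann}{span}

\title{The immaculate locus of a modest toric variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Altmann, Buczy\'nski, Kastner and Winz determined the line bundles without cohomology on smooth projective toric varieties of Picard rank two, and on sufficiently general ones which have Picard rank three or a splitting fan. We remove the generality assumption in both cases.

We also describe the immaculate locus of every complete simplicial toric variety whose orbit closures $V$ of dimension at least three have Picard rank at most $\dim V+1$. This includes Picard rank at most four in all dimensions. The locus is a finite union of cosets, and each infinite coset comes from a toric rational fibration and is detected by a relative notion of immaculacy. In particular, a conjecture of Borisov and Wang holds for these varieties. Our description fails in Picard rank five, in every dimension at least three.
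\end{abstract}

{\footnotesize\noindent\textbf{Keywords:} toric variety, immaculate line bundle, splitting fan, conewise linear function.

\noindent\textbf{Mathematics Subject Classification:} 14M25, 14F17, 52B20.}

\tableofcontents

\section{Introduction}

The ground field $\kk$ is algebraically closed, and its characteristic is arbitrary.

\subsection{Immaculate line bundles come in families}
A sheaf is \emph{immaculate} if its cohomology vanishes in every degree, including degree zero. The differences occurring in an exceptional sequence of line bundles have this property, so one would like to know the set $\Imm(X)\subseteq\Cl(X)$ of immaculate divisor classes on a complete toric variety $X$.

Morphisms provide infinite families of such classes. A divisor $D$ is \emph{$p$-immaculate} for $p\colon X\to Y$ if $Rp_*\cO_X(D)=0$. By the projection formula, the whole coset $D+p^*\Pic(Y)$ then lies in $\Imm(X)$. We ask whether finitely many such cosets exhaust the immaculate locus, and what replaces them when they do not.

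\subsection{What is known}
Both notions are due to Altmann, Buczy\'nski, Kastner and Winz \cite{ABKW}, whose method is related to the forbidden cones of \cite{BH}. If $H$ is nef and $-D$ is nef, they show that $D+aH$ is immaculate for infinitely many $a$ exactly when $D$ is $p$-immaculate for the morphism given by $H$, see \cite[Thm~1.2 and \S4.2]{ABKW}. Their classification \cite[Thm~1.3]{ABKW} determines $\Imm(X)$ for smooth projective $X$ of Picard rank two. For splitting fans and for Picard rank three it does so when the parameters of the fan are sufficiently general.

Later work, set in the framework of toric stacks, concerns the size of $\Imm(X)$. Wang \cite{Wang} showed that on a surface it lies in finitely many lines, and decided when it is infinite. Borisov and Wang \cite{BW} proved that it is infinite if some non-linear conewise linear function on the fan has all its gradients in an affine hyperplane. They conjectured the converse, and proved it for threefolds with at most one pair of opposite rays. Borisov and Duncan \cite{BD} expressed the limiting directions of $\Imm(X)$ through the forbidden cones.

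\subsection{Immaculate loci of modest varieties}
\begin{definition}
A complete simplicial toric variety is \emph{modest} if $\rk\Pic(V)\le\dim V+1$ for every torus orbit closure $V$ with $\dim V\ge3$.
\end{definition}

Surfaces are modest. So is every $X$ with $\rk\Pic(X)\le4$, since the Picard rank does not grow on passing to an orbit closure. Varieties with a splitting fan are modest too, because their orbit closures have splitting fans and hence satisfy $\rk\Pic(V)\le\dim V$.

To a Cartier divisor $H$, nef or not, we attach in Section~\ref{sec:rel} a finite cover of $X$ by invariant open sets, the \emph{$H$-charts}. We call $D$ \emph{$H$-immaculate} if it is immaculate on each of them. We write $\Lambda_H\subseteq\Pic(X)$ for the group of classes that are trivial on each of them; it contains $H$. If $H$ is nef and defines $p\colon X\to Y$, then $H$-immaculacy is $p$-immaculacy and $\Lambda_H=p^*\Pic(Y)$. Finally, for a ray $\rho$ let $\Pic_\rho(X)$ be the group of classes whose support function has constant derivative in the direction $\rho$.

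\begin{theorem}\label{thm:main}
Let $X$ be a modest toric variety.
\begin{enumerate}
\item\label{m1} For a Weil divisor $D$ and a Cartier divisor $H$ the following are equivalent:
\begin{itemize}
\item $D+aH$ is immaculate for infinitely many integers $a$,
\item $D+H'$ is immaculate for all $H'\in\Lambda_H$,
\item $D$ is $H$-immaculate.
\end{itemize}
\item\label{m2} $\Imm(X)$ is a finite union of cosets $D_i+\Lambda_{H_i}$ with $D_i$ being $H_i$-immaculate. If $\Lambda_{H_i}\ne0$, then $\Lambda_{H_i}$ is pulled back along a toric rational fibration, and $D_i$ is immaculate on its general fibre, which is complete of positive dimension.
\item\label{m3} The number of immaculate classes of norm at most $B$ grows like $B^\delta$, up to constant factors, where $\delta=\max_\rho\rk\Pic_\rho(X)$.
\end{enumerate}
\end{theorem}

Part \ref{m3} proves the conjecture of Borisov and Wang for modest varieties. The theorem also holds for the threefolds that they treat, see Remark~\ref{rem:three}.

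The proof has two steps. In Section~\ref{sec:rel} we prove \ref{m1} on any complete simplicial $X$, provided that all germs of the support function of $H$ have a non-vanishing property which we call solidity. In Section~\ref{sec:modest} we show that a minimal failure of solidity needs dimension $d\ge3$ and at least $2d+2$ rays.

\subsection{Special situations}
In the cases considered in \cite[Thm~1.3]{ABKW} we obtain explicit answers for all values of the parameters. We also locate the Picard ranks at which the picture changes.

\begin{theorem}\label{thm:special}
Let $X$ be a smooth projective toric variety.
\begin{enumerate}
\item\label{s1} If $X$ has a splitting fan or Picard rank at most three, then $\Imm(X)$ is a finite union of cosets $D_i+p_i^*\Pic(Y_i)$, where $p_i\colon X\to Y_i$ is a toric morphism and $D_i$ is $p_i$-immaculate. For splitting fans the locus is given by the finite recursion of Theorem~\ref{thm:split}. In the remaining case it is given by the closed formula of Theorem~\ref{thm:three}.
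\item\label{s2} The first statement of \ref{s1} fails for some $X$ of Picard rank four.
\item\label{s3} In every dimension at least three, there is an $X$ of Picard rank five for which Theorem~\ref{thm:main}\ref{m1} and \ref{m2} fail.
\end{enumerate}
\end{theorem}

Thus neither the rank bound four nor the bound $\dim V+1$ can be raised. What fails in \ref{s3} is the explanation of a family by relative immaculacy and by a fibration. We do not decide whether in Picard rank five the locus is still a finite union of cosets of some other kind.

The exceptional curve on the Hirzebruch surface $\F_1$ serves as a running example, see Examples~\ref{ex:F1a}, \ref{ex:F1b} and~\ref{ex:four}.

\section{Conewise linear functions}

In this section we stratify the space of a fan by the germs of a conewise linear function. We then relate the strata to the complexes which compute toric cohomology.

\subsection{Toric notation}
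Let $\Sigma$ be a complete simplicial fan in $N_\R\cong\R^d$, with toric variety $X$ and character lattice $M$. A ray is identified with its primitive generator, and $\tau^\circ$ is the relative interior of a cone $\tau$. The link of $\tau$ is $\lk(\tau)$. It projects onto the fan of the orbit closure $V(\tau)$ in $N_\R/\spann\tau$.

Let $\cA$ be a set of cones which contains every cone lying between two of its members. Then $C(\cA)$ denotes the $\kk$-vector space with basis $\cA$, graded by dimension, with the simplicial coboundary. For $\cR\subseteq\Sigma(1)$ let $\cA_\cR$ consist of the members of $\cA$ with all rays in $\cR$. If $\cA$ is a subfan, we also regard it as a simplicial complex with realisation $|\cA|\subseteq N_\R\setminus\{0\}$, and $\gH^iC(\cA)=\tH^{i-1}(|\cA|,\kk)$. As in \cite{ABKW}, $\cR$ is \emph{tempting} if $C(\Sigma_\cR)$ is not acyclic.

For $D=\sum\lambda_\rho D_\rho$ and $m\in M$ put $\cR(D,m)=\{\rho\mid\lambda_\rho+\langle m,\rho\rangle<0\}$. If $U\subseteq X$ is the open subset given by a subfan $\Sigma'$, then
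\begin{equation}\label{eq:coh}
\gH^i(U,\cO(D))_m=\gH^iC(\Sigma'_{\cR(D,m)}),
\end{equation}
see \cite[Thm~9.1.3]{CLS} and \cite[\S3.2]{ABKW}. We write $\psi_D$ for the $\Sigma$-linear function with $\psi_D(\rho)=\lambda_\rho$, the negative of the usual support function.

For a real $\Sigma$-linear function $f$ put
\[
\cR(f)=\{\rho\mid f(\rho)<0\},\qquad h(f)=\textstyle\bigoplus_i\tH^{i-1}(\{f<0\},\kk).
\]
Shrinking to zero the coordinates along the rays outside $\cR(f)$ deforms $\{f<0\}$ onto the cone over $|\Sigma_{\cR(f)}|$ with its apex removed. Hence $h(f)=\gH^\bullet C(\Sigma_{\cR(f)})$.

\subsection{Germs and strata}
The \emph{gradients} of $f$ are the $u_\sigma\in M_\R$ with $f|_\sigma=u_\sigma$, for the maximal cones $\sigma$. The \emph{lineality space} $L(f)$ is the subspace on which all gradients agree. Equivalently, $v\in L(f)$ if $f(n+tv)=f(n)+tf(v)$ for all $n\in N_\R$ and $t\in\R$.

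The \emph{germ} of $f$ at $n$ is the function $f_n(v)=\lim_{\epsilon\downarrow0}(f(n+\epsilon v)-f(n))/\epsilon$ on $N_\R$. It depends only on the cone $\tau$ with $n\in\tau^\circ$, and we also write $f_\tau$. It agrees with $f$ on all cones containing $\tau$, and its gradients are the $u_\sigma$ with $\sigma\supseteq\tau$. So $\spann\tau\subseteq L(f_\tau)$, and $f_\tau$ minus one of its gradients descends to the fan of $V(\tau)$. The \emph{stratum} of a germ $\theta$ is
\[
s_\theta=\{n\mid f_n=\theta\}.
\]
We do not require it to be connected.

\begin{lemma}\label{lem:strata}
\begin{enumerate}
\item\label{st1} The stratum $s_\theta$ is an open subset of $L(\theta)$ and a union of sets $\tau^\circ$. On it $f$ agrees with every gradient of $\theta$.
\item\label{st2} If $\tau\subseteq\tau'$, then $L(f_\tau)\subseteq L(f_{\tau'})$, with equality only if $f_\tau=f_{\tau'}$.
\item\label{st3} The closure of $s_\theta$ is the union of $s_\theta$ and of some strata $s_\eta$ with $L(\eta)\subsetneq L(\theta)$.
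\item\label{st4} The stratum of $f=f_0$ is $L(f)$, and it lies in the closure of every stratum.
\end{enumerate}
\end{lemma}

\begin{proof}
For any conewise linear $g$, we have $g_v=g$ if and only if $v\in L(g)$. Moreover $f_{n+\epsilon v}=(f_n)_v$ for small $\epsilon>0$. These two facts give \ref{st1} and \ref{st4}. They also give \ref{st2}, as $f_{\tau'}=(f_\tau)_v$ for $v\in(\tau')^\circ$. If one point of $s_\eta$ is in the closure of $s_\theta$, then $\theta=\eta_v$ for some $v$. So $n+\epsilon v\in s_\theta$ for every $n\in s_\eta$ and small $\epsilon$, and \ref{st3} follows.
\end{proof}

\begin{example}\label{ex:F1a}
Let $\F_1$ have the rays $e_1$, $e_1+e_2$, $e_2$, $-e_1-e_2$, and let $E$ be the exceptional curve. Then $\psi_E=\max(0,\min(n_1,n_2))$. Its strata are the origin, the first three rays, the two open sectors between them, and the non-convex complement of the closed first quadrant.
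\end{example}

Suppose that $f$ vanishes on $\tau$. Then $f_\tau$ descends to $N_\R/\spann\tau$, and the retraction above, applied to the fan of $V(\tau)$, shows that
\begin{equation}\label{eq:link}
|\lk(\tau)_{\cR(f)}|\hookrightarrow\{f_\tau<0\}\quad\text{is a homotopy equivalence.}
\end{equation}
For a ray $\rho$ with $f(\rho)=0$, the complex $\Sigma_{\cR(f)\cup\{\rho\}}$ is the mapping cone of the inclusion $\lk(\rho)_{\cR(f)}\subseteq\Sigma_{\cR(f)}$. Hence there is a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to\gH^\bullet C(\Sigma_{\cR(f)\cup\{\rho\}})\to h(f)\to h(f_\rho)\to\cdots.
\end{equation}

\subsection{Solid functions}
Put
\[
S(f)=\{x\in M_\R\mid h(f+x)\ne0\},\qquad A(f)=\{x\in M_\R\mid f+x\text{ vanishes on }L(f)\}.
\]

\begin{lemma}\label{lem:bounded}
The set $-S(f)$ lies in the convex hull of the gradients of $f$. In particular, $S(f)$ is a bounded subset of the affine space $A(f)$, which has dimension $d-\dim L(f)$.
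\end{lemma}

\begin{proof}
If $-x$ is outside the convex hull, then all gradients of $f+x$ are positive on some vector $v$. So $f+x$ maps each line parallel to $v$ increasingly onto $\R$. Thus $\{f+x<0\}$ is homeomorphic to an open half-space, and $h(f+x)=0$.
\end{proof}

\begin{definition}
The function $f$ is \emph{solid} if $S(f)$ contains a non-empty open subset of $A(f)$.
\end{definition}

Solidity is unaffected by adding a linear function, and by descending to a quotient of $N_\R$. When $L(f)=0$ it says that one of the asymptotic cohomological functions studied in \cite{HKP} is non-zero at $f$. Convex functions are solid, since $\{f+x<0\}$ is empty whenever $-x$ is in the convex hull of the gradients.

If $f$ is solid, then so is $-f$. Indeed, after descending we may assume $L(f)=0$. For general $x$ the sets $\cR(f+x)$ and $\cR(-f-x)$ are then complementary, and Alexander duality applies.

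\subsection{Filtering by strata}
For a germ $\theta$ of $f$ and any $\cR\subseteq\Sigma(1)$ define
\[
K_\theta(\cR)=\gH^\bullet C\big(\{\tau\in\Sigma_\cR\mid\tau^\circ\subseteq s_\theta\}\big).
\]
The complex exists by Lemma~\ref{lem:strata}\ref{st2}. The next statement is a simplicial version of the splitting of Morse data into a tangential and a normal factor, compare \cite{GM}.

\begin{proposition}\label{prop:filt}
Let $Z$ be the set of rays on which $f$ vanishes, and let $\cR(f)\subseteq\cR\subseteq\cR(f)\cup Z$. Then $C(\Sigma_\cR)$ has a finite filtration whose $j$-th quotient has the cohomology
\[
\bigoplus_{\dim L(\theta)=j}K_\theta(\cR)\otimes h(\theta),
\]
where $\theta$ runs through the germs of $f$. If $h(\theta)\ne0$, then every cone $\tau$ with $\tau^\circ\subseteq s_\theta$ has all its rays in $Z$.
\end{proposition}

\begin{proof}
If $h(\theta)\ne0$, then $\theta$ vanishes on $L(\theta)$ by Lemma~\ref{lem:bounded}. So $f$ vanishes on $s_\theta$, which gives the last claim.

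Each cone of $\Sigma_\cR$ is uniquely a sum $\tau+\nu$ with $\tau\in\Sigma_{\cR\cap Z}$ and $\nu\in\lk(\tau)_{\cR(f)}$. By Lemma~\ref{lem:strata}\ref{st2}, the cones with $\dim L(f_\tau)\ge j$ span a subcomplex. The $j$-th quotient of this filtration is a direct sum of complexes $C_\theta$, spanned by the cones with $f_\tau=\theta$.

Put $\cA=\{\tau\in\Sigma_{\cR\cap Z}\mid f_\tau=\theta\}$. Then $C_\theta$ is the total complex of a double complex with the columns $C(\lk(\tau)_{\cR(f)})$ for $\tau\in\cA$. Its horizontal maps are, up to sign, the restrictions to smaller links. All these links lie in the same space $\{\theta<0\}$. Let $Q$ be the augmented singular cochain complex of that space, shifted by one. After ordering the rays, restriction of cochains gives a map $C(\cA)\otimes Q\to C_\theta$, which is a quasi-isomorphism on each column by \eqref{eq:link}. Hence $\gH^\bullet C_\theta=\gH^\bullet C(\cA)\otimes h(\theta)$. If $h(\theta)\ne0$, then the first factor is $K_\theta(\cR)$ by the first paragraph.
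\end{proof}

\section{Immaculacy relative to a line bundle}\label{sec:rel}

Here we extend relative immaculacy from morphisms to arbitrary line bundles. Let $H$ be an invariant Cartier divisor on $X$ and put $\psi=\psi_H$, so that the gradients of $\psi$ lie in $M$. All germs and strata in this section are those of $\psi$.

\begin{definition}
The closure of a stratum $s_\theta$ is the support of a subfan of $\Sigma$. The corresponding open set $U_\theta\subseteq X$ is an \emph{$H$-chart}. A Weil divisor $D$ is \emph{$H$-immaculate} if $\gH^\bullet(U_\theta,\cO(D))=0$ for all $\theta$. We denote by $\Lambda_H$ the group of all $H'\in\Pic(X)$ which are trivial on every $U_\theta$.
\end{definition}

Thus $H'\in\Lambda_H$ means that $\psi_{H'}$ agrees on each stratum with an element of $M$. The charts depend only on the class of $H$, and they do not change if $H$ is replaced by a non-zero multiple. The only $0$-chart is $X$, so $\Lambda_0=0$ and $0$-immaculacy is plain immaculacy.

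\begin{example}\label{ex:F1b}
If $H$ is nef, the strata are the relative interiors of the normal cones of its polytope. So the $H$-charts are the preimages of the invariant affine charts under the associated morphism $p\colon X\to Y$, and $H$-immaculacy is $p$-immaculacy. In contrast, one of the $E$-charts of $\F_1$ is $\F_1\setminus E$, the complement of a point in $\PP^2$.
\end{example}

\begin{lemma}\label{lem:K}
The divisor $D$ is $H$-immaculate if and only if $K_\theta(\cR(D,m))=0$ for all $\theta$ and all $m\in M$. In this case $D+\Lambda_H\subseteq\Imm(X)$.
\end{lemma}

\begin{proof}
Filter the complex in \eqref{eq:coh} for $U_\theta$ by the dimension of the strata. By Lemma~\ref{lem:strata}\ref{st3}, the quotients have the cohomology groups $K_\theta(\cR(D,m))$ and $K_\eta(\cR(D,m))$ for some $\eta$ of smaller dimension. The first claim follows by induction on $\dim L(\theta)$.

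Let $H'\in\Lambda_H$, with $\psi_{H'}$ equal to $u\in M$ on $s_\theta$. Then $K_\theta(\cR(D+H',m))=K_\theta(\cR(D,m+u))=0$. The same filtration for $X$ now shows that $D+H'$ is immaculate.
\end{proof}

\begin{theorem}\label{thm:line}
Suppose that all germs of $\psi_H$ are solid. If $D+aH$ is immaculate for infinitely many integers $a$, then $D$ is $H$-immaculate.
\end{theorem}

\begin{proof}
Replacing $H$ by $-H$ if necessary, we may assume that the given values of $a$ are unbounded above. We show $K_\theta(\cR(D,m_0))=0$ for all $m_0\in M$, by induction on $j=\dim L(\theta)$.

Put $L=L(\theta)$. For a ray $\rho\notin L$, the function $x\mapsto(\psi+x)(\rho)$ is not constant on $A(\theta)$. As $\theta$ is solid, we can choose $x_0\in S(\theta)$ such that $f=\psi+x_0$ vanishes on no ray outside $L$. Let $Z\subseteq L$ be the set of rays on which $f$ vanishes.

We have $A(\theta)=-u+L^\perp$ for a gradient $u\in M$ of $\theta$, and $L$ is rational. So there are $x_a\in A(\theta)$ with $ax_a\in M$ and $x_a\to x_0$ as $a\to\infty$. Put $\cR=\cR(D+aH,\,ax_a+m_0)$, that is,
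\[
\cR=\{\rho\mid a(\psi+x_a)(\rho)+\lambda_\rho+\langle m_0,\rho\rangle<0\}.
\]
The first summand vanishes for $\rho\in Z$, because $x_a$ and $x_0$ agree on $L$. For $\rho\notin Z$ it tends to infinity with the sign of $f(\rho)$. So for large $a$
\[
\cR=\cR(f)\cup\big(Z\cap\cR(D,m_0)\big).
\]

Apply Proposition~\ref{prop:filt} to $f$, whose strata are those of $\psi$ and whose germs are the functions $\eta+x_0$. If $h(\eta+x_0)\ne0$, then the cones of $s_\eta$ have their rays in $Z$. Hence $\dim L(\eta)\le j$ and $K_\eta(\cR)=K_\eta(\cR(D,m_0))$. The latter vanishes for $\dim L(\eta)<j$, by induction. Thus only the $j$-th quotient of the filtration has cohomology, and
\[
\gH^\bullet(X,\cO(D+aH))_{ax_a+m_0}\cong\bigoplus_{\dim L(\eta)=j}K_\eta(\cR(D,m_0))\otimes h(\eta+x_0).
\]
The left side is zero for some large $a$, and $h(\theta+x_0)\ne0$. Therefore $K_\theta(\cR(D,m_0))=0$.
\end{proof}

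\section{Modesty implies solidity}\label{sec:modest}

In this section we show that a function which is not solid forces the fan to have many rays. Only the real structure of the fan matters here.

\subsection{Crossing walls}
For a $\Sigma$-linear function $f$ and a ray $\rho$ consider the hyperplane
\[
\Pi_\rho=\{x\in M_\R\mid(f+x)(\rho)=0\}.
\]
Two of these hyperplanes can coincide only for opposite rays. The group $h(f+x)$ is constant on each chamber of their arrangement. We call $\rho$ an \emph{edge} of $f$ if $L(f_\rho)$ is a line.

Suppose that $x_0$ lies on $\Pi_\rho$ and on no other hyperplane of the arrangement, and put $\cR=\cR(f+x_0)$. On the two adjacent chambers the sets $\cR(f+x)$ are
\begin{equation}\label{eq:wall}
\cR\cup\{\rho\}\text{ and }\cR,\qquad\text{or}\qquad\cR\cup\{\rho\}\text{ and }\cR\cup\{\rho'\}.
\end{equation}
The second case occurs exactly if $\Pi_\rho=\Pi_{\rho'}$ for an opposite ray $\rho'$.

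\begin{lemma}\label{lem:edges}
Let $f$ be solid, with $L(f)=0$ and $d\ge1$. Then $f$ does not vanish on all of its edges. Outside any subspace of codimension $c\ge1$ there are at least $c+1$ edges.
\end{lemma}

\begin{proof}
If $\rho$ is not an edge, then $S(f_\rho)$ has codimension at least two by Lemma~\ref{lem:bounded}. So by \eqref{eq:wall} and \eqref{eq:les}, the group $h(f+x)$ does not change when $x$ crosses, at a general point, a hyperplane which belongs to no edge.

As $f$ is solid, $S(f)$ is therefore dense in some chamber of the arrangement given by the edges alone. This chamber is bounded, since $S(f)$ is. In particular, the hyperplanes of the edges do not all pass through the origin. The inner normals of the facets of the chamber are edges up to sign, with distinct facets giving distinct edges, and they span $N_\R$ positively. So they span any quotient of dimension $c$ positively, and at least $c+1$ of them survive there.
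\end{proof}

\subsection{Counting rays}
\begin{theorem}\label{thm:count}
Let $\psi$ be a $\Sigma$-linear function which is not solid, while $\psi_n$ is solid for all $n\ne0$. Then $d\ge3$ and $\Sigma$ has at least $2d+2$ rays.
\end{theorem}

\begin{proof}
Since $\psi_n=\psi$ for $n\in L(\psi)$, we have $L(\psi)=0$. Thus $d\ge1$, and $h(\psi+x)=0$ on all chambers of the arrangement. Call a subspace $L\ne0$ an \emph{axis} if $L(\psi_n)=L$ for all $n\in L\setminus\{0\}$. Different axes meet only in $0$. An axis $L$ is a union of cones of $\Sigma$, so it contains at least $\dim L+1$ rays.

\emph{Step 1: every edge $\rho$ spans an axis, and $\psi$ is linear on it.}
The germ $\psi_\rho$ is solid and $A(\psi_\rho)=\Pi_\rho$. So $h(\psi_\rho+x_0)\ne0$ for all $x_0$ in a non-empty open subset of $\Pi_\rho$ which meets no other hyperplane. In \eqref{eq:wall} neither of the two sets is tempting. By \eqref{eq:les} we get $h(\psi+x_0)\cong h(\psi_\rho+x_0)\ne0$, so $\cR$ is tempting. Hence we are in the second case of \eqref{eq:wall}, and $\Pi_\rho=\Pi_{\rho'}$ says that $\psi$ is linear on $\R\rho$.

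Applying \eqref{eq:les} to $\rho'$ gives $h(\psi_{\rho'}+x_0)\ne0$ for all these $x_0$. By Lemma~\ref{lem:bounded}, $L(\psi_{\rho'})$ is a line too. This proves Step 1. It also excludes $d=1$, where $\psi$ would be linear.

\emph{Step 2: $L(\psi_n)$ contains an axis for every $n\ne0$, and there are at least two axes.}
Among the germs $\theta$ at non-zero points with $L(\theta)\subseteq L(\psi_n)$ choose one with $L(\theta)$ minimal. By Lemma~\ref{lem:strata}, $s_\theta$ is open and closed in $L(\theta)\setminus\{0\}$. So $L(\theta)$ is an axis, by connectedness if its dimension is at least two, and by Step 1 otherwise.

Now let $v\ne0$ lie in an axis. As $v\notin L(\psi)$, two adjacent maximal cones have gradients which differ on $v$. For $n$ in the relative interior of their common facet we have $n\ne0$ and $v\notin L(\psi_n)$. This yields a second axis. In particular, all axes are proper subspaces.

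Let $t$ be the number of axes which are lines. Let $W$ be their span and $q=\dim W$.

\emph{Step 3: $d\ne2$.}
If $d=2$, then $t\ge2$. The function $\psi$ is linear on each axis and on each sector between consecutive axes, so it is odd. If $t=2$, it is linear, which is excluded.

If $t\ge3$, take three consecutive rays $\rho_1,\rho_2,\rho_3$ on the axes. They lie in an open half-plane, and $\psi$ bends along $\rho_2$. So there is an $x$ such that $\psi+x$ vanishes on $\rho_1$ and $\rho_3$ but not on $\rho_2$. Perturbing it, we find an open set of $x$ for which $\psi+x$ alternates in sign on the three rays. It then alternates on the opposite rays too, and $\{\psi+x<0\}$ is disconnected. So $\psi$ is solid, a contradiction.

\emph{Step 4: private rays.}
For each axis $L$ fix a cone $\tau\in\Sigma$ spanning it. Up to a linear function, $\psi_\tau$ descends to a solid function $\bar\psi_\tau$ on $N_\R/L$ with trivial lineality space. Its edges are given by the rays $w\in\lk(\tau)$ with $L(\psi_{\tau+w})=L+\R w$. Call such a $w$ \emph{private} for $L$ if $L$ is the only axis contained in $L+\R w$.

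If $w$ is private, then $L(\psi_w)\subseteq L+\R w$ contains an axis by Step 2, and it contains $w$. Hence $L(\psi_w)=L+\R w$. It follows that $w$ lies on no axis and is private for no other axis.

If $w$ is not private, then $L+\R w$ contains an axis meeting $L$ only in $0$. That axis is a line, so $w\in L+W$. Let $c_L$ be the codimension of $L+W$. By Lemma~\ref{lem:edges}, if $c_L\ge1$ then $L$ has at least $c_L+1$ private rays.

\emph{Step 5: the count.}
We add up the rays on the axes and their private rays.

If $t\le1$, choose two axes $L$ and $L'$ with $W\subseteq L$. Then $c_L=d-\dim L\ge1$, so $L$ contributes at least $d+2$ rays. The axis $L'$ contributes at least $\dim L'+1+c_{L'}\ge d$ rays.

If $t\ge2$ and $q<d$, then each of the $t\ge q$ lines contributes at least $d-q+3$ rays. The function $q(d-q+3)$ is concave in $q\in[2,d-1]$. So it is at least $\min(2d+2,4d-4)=2d+2$.

If $t\ge d+1$, then the lines alone contain $2d+2$ rays.

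There remains the case $t=q=d$. Subtracting a linear function, we may assume that $\psi$ vanishes on the $d$ lines. Let $L=\R\tau$ be one of them. By Lemma~\ref{lem:edges}, $\bar\psi_\tau$ has an edge $w$ with $\psi(w)\ne0$.

Suppose that $w$ is not private. Then the plane $L+\R w$ contains exactly two of the lines. The stratum of $(\tau+w)^\circ$ is open in this plane, and by Step 1 its boundary lies on the two lines. So it contains an open quadrant whose closure contains $w$. The function $\psi$ is linear on this quadrant and zero on its boundary, which contradicts $\psi(w)\ne0$. Hence each line has a private ray, and we find $3d\ge2d+2$ rays.
\end{proof}

\begin{corollary}\label{cor:solid}
If $X$ is modest, then all germs of all $\Sigma$-linear functions are solid.
\end{corollary}

\begin{proof}
Otherwise let $\tau$ be maximal such that $\psi_\tau$ is not solid. Theorem~\ref{thm:count} applies to the fan of $V=V(\tau)$. It gives $\dim V\ge3$ and $\rk\Pic(V)\ge\dim V+2$.
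\end{proof}

\begin{remark}\label{rem:three}
For $d=3$ the function in Theorem~\ref{thm:count} has $t\ge2$. Otherwise Step 2 gives an axis $L'$ which is a plane, and a second axis $L$, which is then the only line among the axes. Take an edge $w$ as in Step 4. The stratum of $(\tau+w)^\circ$ has its boundary in $L$, so it contains the half-plane $L+\R_{>0}w$. This half-plane meets $L'$, which forces $L+\R w=L'$, a contradiction.

So the conclusion of Corollary~\ref{cor:solid} also holds for threefolds with at most one pair of opposite rays. The proof of Theorem~\ref{thm:main} uses nothing else about $X$.
\end{remark}

\section{The immaculate locus of a modest variety}

We now combine the last two sections, and then test the hypotheses on examples.

\subsection{Cosets and fibrations}
Note that $\Pic_\rho(X)=\{H\mid\rho\in L(\psi_H)\}$. The following observation is due to Borisov and Wang \cite[\S3]{BW}.

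\begin{lemma}\label{lem:BW}
For every ray $\rho$ we have $-D_\rho+\Pic_\rho(X)\subseteq\Imm(X)$.
\end{lemma}

\begin{proof}
Let $H\in\Pic_\rho(X)$ be represented so that $\psi_H(\rho)=0$, and put $f=\psi_H+m$. If $\langle m,\rho\rangle\ne0$, then $\cR(H-D_\rho,m)=\cR(f)$, and $h(f)=0$ by Lemma~\ref{lem:bounded}. Otherwise $\cR(H-D_\rho,m)=\cR(f)\cup\{\rho\}$. Since $f_\rho=f$, the second map in \eqref{eq:les} is an isomorphism by \eqref{eq:link}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part \ref{m1} follows from Corollary~\ref{cor:solid}, Theorem~\ref{thm:line} and Lemma~\ref{lem:K}.

For \ref{m2}, call a subset of $\Cl(X)$ \emph{semilinear} if it is a finite union of sets
\[
D+\Z_{\ge0}G_1+\dots+\Z_{\ge0}G_r.
\]
The complement of a semilinear subset of a finitely generated abelian group is semilinear \cite{ES}. By \eqref{eq:coh}, the complement of $\Imm(X)$ is the union, over all tempting $\cR$, of the images of $\Z_{\ge0}^{\Sigma(1)\setminus\cR}\times\Z_{\le-1}^{\cR}$. So $\Imm(X)$ is semilinear. Splitting the coefficients into residue classes, we may assume that the $G_i$ are Cartier.

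Consider one of these finitely many sets. Choose $H=\sum a_iG_i$ with general positive integers $a_i$. Then two maximal cones have the same gradient for $\psi_H$ only if they do for every $\psi_{G_i}$. Fix a stratum $s_\theta$ of $\psi_H$ and a gradient $u$ of $\theta$. Every point of $s_\theta$ lies in a maximal cone on which $\psi_H=u$, and $\psi_{G_i}$ has one and the same gradient on all such cones. Hence $G_i\in\Lambda_H$. As $D+aH$ is immaculate for all $a\ge0$, part \ref{m1} shows that $D$ is $H$-immaculate. So our set lies in $D+\Lambda_H\subseteq\Imm(X)$, and finitely many such cosets make up $\Imm(X)$.

Suppose $\Lambda_H\ne0$, so that $L=L(\psi_H)\ne N_\R$. By Lemma~\ref{lem:strata}\ref{st4}, $L$ is a stratum. Its chart is $F\times T'$, where $F$ is the complete toric variety of the subfan with support $L$, and $T'$ is the torus of $N/(N\cap L)$. Since $D$ is immaculate on this chart, it is immaculate on the fibre $F$ of the rational map $X\dashrightarrow T'$. In particular $L\ne0$.

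Let $H'\in\Lambda_H$. Each gradient of $\psi_{H'}$ agrees with $\psi_{H'}$ on a stratum of $\psi_H$, and hence on $L$, again by Lemma~\ref{lem:strata}\ref{st4}. So $L\subseteq L(\psi_{H'})$, and $\psi_{H'}$ descends to $N_\R/L$ up to an element of $M$. Choose a complete fan in $N_\R/L$ on which all the descended functions are conewise linear, and let $Y$ be its toric variety. On a toric resolution of $X\dashrightarrow Y$, all of $\Lambda_H$ is pulled back from $Y$. This proves \ref{m2}.

The subspace $L$ contains a ray $\rho$, and we have just seen that $\Lambda_H\subseteq\Pic_\rho(X)$. This gives the upper bound in \ref{m3}. The lower bound is Lemma~\ref{lem:BW}.
\end{proof}

\subsection{The limits of modesty}
The next two examples prove parts \ref{s2} and \ref{s3} of Theorem~\ref{thm:special}.

\begin{example}\label{ex:four}
Let $\Gamma\subset\F_1$ be the invariant curve disjoint from $E$. Let $X$ be the blow-up of $\F_1\times\PP^1$ along $\Gamma\times\{0\}$, with exceptional divisor $E'$. It has Picard rank four. Let $H$ be the pullback of $E$, and let $D$ be the pullback of $\cO_{\PP^2}(-1)\boxtimes\cO_{\PP^1}(-1)$ minus $E'$. For the projection $p_0\colon X\to\F_1$, the ideal sheaf sequence of $\Gamma\times\{0\}$ gives
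\[
Rp_{0*}\cO(D+aH)=\cO_\Gamma(-1)[-1]\qquad\text{for all }a\in\Z.
\]
So all $D+aH$ are immaculate, but none is $p_0$-immaculate.

Suppose that $\Imm(X)$ were a finite union as in Theorem~\ref{thm:special}\ref{s1}. Then for some toric morphism $p\colon X\to Y$, a non-zero multiple of $H$ is a pullback and some $D+aH$ is $p$-immaculate. By Stein factorisation we may assume that $p$ is surjective with connected fibres.

The kernel of $p$ on $N_\R$ is non-zero, and it lies in the line $L(\psi_H)$. So $Y$ is a surface with the same torus as $\F_1$. Its rays are images of rays of $X$, hence rays of $\F_1$. They include the three rays along which $\psi_E$ bends, and by completeness the fourth. Thus $p=p_0$, a contradiction.
\end{example}

\begin{example}
Let $n\ge1$ and let $A\subset\PP^n$ be an invariant hyperplane. Let $X$ be the blow-up of $\PP^n\times\PP^1\times\PP^1$ along the disjoint subvarieties $\PP^n\times\{0\}\times\{0\}$ and $A\times\PP^1\times\{\infty\}$, with exceptional divisors $E_1$ and $E_2$. It is smooth and projective, of dimension $n+2$ and Picard rank five. Let $D$ be the pullback of $\cO(-1,-1,0)$.

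The first blow-up alone is a product with factor $\PP^n$, and the second alone is a product with the middle $\PP^1$ as a factor. By the K\"unneth formula, $D+aE_1$ and $D+bE_2$ are immaculate for all $a,b\in\Z$. The sheaves $\cO(D)$ and $\cO(D+aE_1)$ differ by an immaculate quotient supported on $E_1$. Twisting by $bE_2$ does not change this quotient, because $E_1\cap E_2=\emptyset$. Hence all $D+aE_1+bE_2$ are immaculate.

In coordinates $(x,y,z)\in\R^n\times\R\times\R$, the function of $H=E_1+E_2$ is
\[
\psi_H=\max(0,\min(y,z))+\max(0,\min(\psi_A(x),-z)).
\]
Its gradients include $0$, $y$, $z$ and those of $\psi_A$, so $L(\psi_H)=0$. Thus the torus is an $H$-chart, and no divisor is $H$-immaculate. Moreover, no non-zero multiple of $H$ is pulled back along a toric rational fibration with fibres of positive dimension. So the line $D+\Z H$ contradicts both \ref{m1} and \ref{m2} of Theorem~\ref{thm:main}. For $n=1$ the bound of Theorem~\ref{thm:count} is attained.
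\end{example}

\section{Splitting fans without genericity}

In this section $X=X_k\to\dots\to X_1\to X_0=\mathrm{pt}$ is a tower of projectivised sums of line bundles. Equivalently, the fan is smooth and its primitive collections $\cP_1,\dots,\cP_k$ are disjoint \cite{Bat}. Put $\ell_j=\#\cP_j$. The argument is independent of the previous sections, and it gives effective bounds.

\subsection{Closed sets of rows}
We use the description in \cite[\S7.2--7.3]{ABKW}. The tempting sets are the unions of primitive collections. The class map $\pi\colon\Z^{\Sigma(1)}\to\Pic(X)=\Z^k$ sends $\lambda=(\lambda_j)$, with $\lambda_j\in\Z^{\ell_j}$, to the vector with the coordinates
\[
a_i=|\lambda_i|+\sum_{j>i}\langle c_{ij},\lambda_j\rangle.
\]
Here $|\cdot|$ is the sum of the entries, and each parameter $c_{ij}\in\Z^{\ell_j}$ has an entry equal to zero.

Call an integer vector \emph{one-signed} if its entries are all $\ge0$ or all $\le-1$. A class fails to be immaculate exactly if it is $\pi(\lambda)$ with all $\lambda_j$ one-signed. Let $B(t)$ be the finite set of one-signed $\mu\in\Z^{\ell_k}$ with $|\mu|=t$, and write $c\mu=(\langle c_{ik},\mu\rangle)_{i<k}$. Then
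\begin{equation}\label{eq:rec}
(a',t)\in\Imm(X)\iff a'-c\mu\in\Imm(X_{k-1})\text{ for all }\mu\in B(t).
\end{equation}

Call $J\subseteq\{1,\dots,k\}$ \emph{closed} if $i\in J$ and $c_{ij}\ne0$ imply $j\in J$. Then the rows of $\pi$ indexed by $J$ involve only the blocks indexed by $J$, and they define a tower $X_J$. The rays in these blocks form a complete fan in their span, and $\Sigma$ is its join with the subfan on the other rays. So $X_J$ is the fibre of a locally trivial toric fibration $p_J\colon X\to Y_J$, see \cite[Thm~3.3.19]{CLS}. Restriction to the fibre is the coordinate projection $\pr_J\colon\Z^k\to\Z^J$, whose kernel is $p_J^*\Pic(Y_J)$.

A \emph{$J$-flat} is a set $\pr_J^{-1}(b)$ with $J$ closed and $b\in\Imm(X_J)$. Its members are $p_J$-immaculate, hence immaculate. Conversely, if $b$ is not immaculate, then $\pr_J^{-1}(b)$ contains a class which is not immaculate: extend one-signed vectors $\lambda_j$, $j\in J$, by zero.

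\subsection{A finite recursion}
Define $\delta_0=0$ and $\delta_j=3\delta_{j-1}+\ell_j-1$. By induction, $\delta_k\le(3^{\dim X}-1)/2$.

\begin{theorem}\label{thm:split}
For all values of the parameters $c_{ij}$ the following hold.
\begin{enumerate}
\item\label{p1} With $J$ running through the closed sets not containing $k$,
\[
\Imm(X)=\bigcup_J\pr_J^{-1}\Imm(X_J)\ \cup\bigcup_{-\ell_k-\delta_{k-1}<t<\delta_{k-1}}\ \Big(\bigcap_{\mu\in B(t)}\big(\Imm(X_{k-1})+c\mu\big)\Big)\times\{t\}.
\]
An empty intersection means $\Z^{k-1}$.
\item\label{p2} $\Imm(X)$ is a finite union of flats, and their number is bounded in terms of $\ell_1,\dots,\ell_k$ alone.
\item\label{p3} $\Imm(X)$ is the set of common integral zeros of some polynomials of degree at most $\delta_k$. In particular, if a line contains more than $\delta_k$ immaculate classes, then all its lattice points are immaculate.
\end{enumerate}
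\end{theorem}

\begin{proof}
We use induction on $k$. For $k=0$ the locus is empty, and \ref{p2} and \ref{p3} are trivial. Put $\delta=\delta_{k-1}$, and let $I$ be the set of the $2\delta+\ell_k-1$ integers $t$ appearing in \ref{p1}.

\ref{p1} In view of \eqref{eq:rec}, we only need to show that an immaculate class $(a',t)$ with $t\notin I$ lies in a $J$-flat with $k\notin J$. The set $B(t)$ consists of the lattice points of a unimodular simplex dilated by a factor of at least $\delta$. So a polynomial of degree at most $\delta$ which vanishes on $B(t)$ vanishes on the hyperplane $|\mu|=t$. By \eqref{eq:rec} and \ref{p3} for $X_{k-1}$, the class $a'-c\mu$ is thus immaculate for \emph{all} integral $\mu$ with $|\mu|=t$.

An affine lattice which is covered by finitely many affine subspaces lies in one of them. By \ref{p2} for $X_{k-1}$, all these classes therefore lie in a single $J$-flat of $X_{k-1}$. For $i\in J$, the form $\langle c_{ik},\mu\rangle$ is then constant on $|\mu|=t$. So all entries of $c_{ik}$ are equal, and hence zero. This means that $J$ is closed for $X$ too, and $(a',t)$ lies in a $J$-flat.

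\ref{p2} The first union in \ref{p1} is covered by the induction hypothesis, since closed subsets of $J$ are closed for $X$. For the second, note that a union of closed sets is closed, and that adding $k$ to a closed set of $X_{k-1}$ gives a closed set of $X$. So by induction the second union is a finite union of sets $\pr_J^{-1}(b)$ with $J$ closed. They lie in $\Imm(X)$, so they are flats. All the numbers involved are bounded in terms of the $\ell_j$.

\ref{p3} Suppose that $(a',t)$ is not immaculate. Choose $\mu\in B(t)$ with $a'-c\mu\notin\Imm(X_{k-1})$. Choose a polynomial $Q$ of degree at most $\delta$ which vanishes on $\Imm(X_{k-1})$ but not at $a'-c\mu$. Then
\[
Q(x'-c\mu)\prod_{s\in I\setminus\{t\}}(x_k-s)
\]
has degree at most $\delta_k$, and it does not vanish at $(a',t)$.

It does vanish at every immaculate $(x',x_k)$. If $x_k\in I\setminus\{t\}$, this is clear. If $x_k=t$, it follows from \eqref{eq:rec}. If $x_k\notin I$, then the class lies in a $J$-flat with $k\notin J$. In that case $\pr_J(c\mu)=0$, so $x'-c\mu$ lies in a $J$-flat of $X_{k-1}$.
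\end{proof}

\begin{remark}
One should not expect a simple closed formula for all towers, because deciding immaculacy is coNP-hard. Take a Boolean formula in disjunctive normal form with $q$ terms. For a variable $i$ and a truth value $\epsilon$, let $\mathcal L_i^\epsilon$ be the line bundle on $(\PP^1)^q$ whose $j$-th degree is $1$ if this value falsifies the $j$-th term, and $0$ otherwise. On the fibre product of the bundles $\PP(\mathcal L_i^0\oplus\mathcal L_i^1)$, twist the product of the relative $\cO(1)$'s by $\cO(-1,\dots,-1)$. Its direct image has one summand for each truth assignment, and this summand is immaculate exactly if some term is satisfied. So the bundle is immaculate exactly if the formula is a tautology.
\end{remark}

\section{Picard rank three without genericity}

A smooth projective toric variety of Picard rank at most two has a splitting fan \cite{Kle}. In Picard rank three, Batyrev \cite{Bat} shows that the fan either is a splitting fan or has five primitive collections. We treat the latter case here, which completes the proof of Theorem~\ref{thm:special}.

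\subsection{Batyrev's parameters}
We keep the coordinates of \cite[\S8]{ABKW}. The rays form blocks $J_\alpha$ of sizes $p_\alpha\ge1$, for $\alpha\in\Z/5\Z$, and the primitive collections are the sets $J_\alpha\cup J_{\alpha+1}$. The classes of the rays in $\Pic(X)=\Z^3$ are
\[
J_0\colon(1,0,0),\quad J_1\colon(1,1,-1),\quad J_2\colon(-c_i,1,0),\quad J_3\colon(-b_j-1,0,1),\quad J_4\colon(0,-1,1).
\]
The parameters are $c\in\Z_{\ge0}^{p_2}$ with $c_1=0$, and $b\in\Z_{\ge0}^{p_3}$. A class $(x,y,z)$ has the degrees $x$, $y$, $y+z$, $z$, $x+z$ on the five primitive relations, in the order $\alpha=0,\dots,4$. These relations generate the Mori cone.

The tempting sets are $\emptyset$, the primitive collections, and the complements of these six sets, see \cite[\S8.2]{ABKW} and \cite{LM}. We write $\bar b$ and $\bar c$ for the sums of the parameters, $b^+$ and $c^+$ for their maxima, and $b^-=\min_j b_j$. The canonical class is
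\[
(K_x,K_y,K_z)=(-p_0-p_1+p_3+\bar b+\bar c,\ -p_1-p_2+p_4,\ p_1-p_3-p_4).
\]

\subsection{A closed formula}
For $(y,z)\in\Z^2$ put $s=y+z$. Let $\beta(y,z)$ be the minimum of those values in the following table whose condition is satisfied, and let $\beta(y,z)=\infty$ if there are none. The first column lists the blocks of a tempting set $\cR$.

\begin{center}\small
\begin{tabular}{lll}
\toprule
$\cR$&condition&value\\
\midrule
$\emptyset$&$s\ge0$&$\min\{-\min(z,0)-c^+s,\ -\min(z,s)-b^+s\}$\\[2pt]
$12$&$y\le-p_1-p_2,\ z\ge p_1$&$\bar c-z-b^+(z-p_1)$\\[2pt]
$23$&$s\le-p_2-p_3$&$\bar b+\bar c+\max(-z,p_3)$\\[2pt]
$34$&$y\ge p_4,\ z\le-p_3-p_4$&$\displaystyle\min_{n\in\{z+p_4,\,\min(s,-p_3)\}}\big(\bar b-n-c^+(s-n)-b^-(n+p_3)\big)$\\[8pt]
$123$&$s\le-p_2-p_3,\ y\le-p_1-p_2$&$\bar b+\bar c-z+b^-\max(0,p_1-p_3-z)$\\[2pt]
$234$&$s\le-p_2-p_3,\ z\le-p_3-p_4$&$\bar b+\bar c+p_3$\\
\bottomrule
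\end{tabular}
\end{center}

\begin{theorem}\label{thm:three}
For all $b$ and $c$ the following hold.
\begin{enumerate}
\item\label{t1} The class $(x,y,z)$ is immaculate if and only if
\[
K_x-\beta(K_y-y,K_z-z)<x<\beta(y,z).
\]
\item\label{t2} The line $(*,y,z)$ is immaculate if and only if $-p_2-p_3<y+z<0$ and $(y,z)$ lies in neither of the quadrants $\{y\le-p_1-p_2,\ z\ge p_1\}$ and $\{y\ge p_4,\ z\le-p_3-p_4\}$.
\item\label{t3} If $(b,c)\ne0$, only finitely many immaculate classes lie outside these lines. If $(b,c)=0$, the same is true after adding the lines obtained from \ref{t2} by exchanging $(x,p_0,p_4)$ with $(y,p_2,p_3)$. Each of the lines is a coset $D+p^*\Pic(Y)$ with $D$ being $p$-immaculate for a toric morphism $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{t1} The table lists the six tempting sets $\cR$ disjoint from $J_0$. Consider a divisor whose coefficients are negative exactly on $\cR$. Let $\lambda_i$ and $\mu_j$ be its coefficients on $J_2$ and $J_3$, and let $n_\alpha$ be the sum of its coefficients on $J_\alpha$. The possible values are $n_\alpha\le-p_\alpha$ for $J_\alpha\subseteq\cR$, and $n_\alpha\ge0$ otherwise. The class of the divisor is $(x,y,z)$ if and only if
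\[
n_2=s-n_3,\qquad n_4-n_1=z-n_3,\qquad x=n_0+n_4-z-\textstyle\sum c_i\lambda_i-\sum b_j\mu_j.
\]
As $n_0\ge0$ is arbitrary, the values of $x$ occurring over $(y,z)$ form an upward half-line in $\Z$, or there are none. We compute the least one.

For given $n_2$, the maximum of $\sum c_i\lambda_i$ is $c^+n_2$ if $J_2\not\subseteq\cR$, and $-\bar c$ otherwise. For given $n_3$, the maximum of $\sum b_j\mu_j$ is $b^+n_3$ if $J_3\not\subseteq\cR$, and $-\bar b+b^-(n_3+p_3)$ otherwise. The constraints leave the following ranges for $n_3$ and least values of $n_4$.
\[
\begin{array}{lll}
\cR&\text{range of }n_3&\text{least }n_4\\ \hline
\emptyset&[0,\ s]&\max(0,z-n_3)\\
12&[\max(0,s+p_2),\ z-p_1]&0\\
23&[s+p_2,\ -p_3]&\max(0,z-n_3)\\
34&[z+p_4,\ \min(s,-p_3)]&z-n_3\\
123&[s+p_2,\ \min(-p_3,z-p_1)]&0\\
234&[\max(s+p_2,z+p_4),\ -p_3]&z-n_3
\end{array}
\]
The conditions in the first table say that these ranges are non-empty.

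For $\cR=\emptyset$, the least $x$ is a piecewise linear function of $n_3$ with the slopes $c^+-b^+-1$ and $c^+-b^+$. These are consecutive integers, so the function is monotone. For $34$ it is linear. In both cases its minimum is at one of the two ends. In the other four cases it is non-increasing, and its minimum is at the right end. This gives the values in the first table.

So $x<\beta(y,z)$ says that the class avoids the images of these six tempting sets. Replacing each coefficient $\lambda$ by $-1-\lambda$ exchanges $\cR$ with its complement, and a class $D$ with $K_X-D$. This gives the other inequality.

\ref{t2} The stated conditions say that $\beta(y,z)=\infty$. They are invariant under $(y,z)\mapsto(K_y-y,K_z-z)$.

\ref{t3} By Theorem~\ref{thm:main}\ref{m2} and its proof, it suffices to determine the classes $H\ne0$ with $L=L(\psi_H)\ne0$. The set $\cR$ of rays in $L$ spans a complete fan in $L$. So $\Sigma_\cR$ is a sphere, and $\cR$ is a tempting set other than $\emptyset$ and $\Sigma(1)$.

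It cannot be $J_\alpha\cup J_{\alpha+1}\cup J_{\alpha+2}$. In that case a facet of $\Sigma_\cR$ omits either one ray of $J_{\alpha+1}$, or one ray from each of $J_\alpha$ and $J_{\alpha+2}$, so the complex is not pure. Hence $\cR=J_\alpha\cup J_{\alpha+1}$. Its rays form the fan of a projective space, so their sum is zero. By the primitive relations, either $\alpha=2$, or $\alpha=4$ and $(b,c)=0$.

Omitting one ray from each of $J_\alpha$, $J_{\alpha+1}$ and $J_{\alpha+3}$ gives a maximal cone $\sigma$. The function $\psi_H-u_\sigma$ vanishes on $\sigma$ and on $L$, hence on all rays except one in $J_{\alpha+3}$. So $H$ is a multiple of $(1,0,0)$ if $\alpha=2$, and of $(0,1,0)$ if $\alpha=4$. Both classes are nef, so Example~\ref{ex:F1b} provides the morphisms. Finally, for $(b,c)=0$, exchanging $x$ with $y$ exchanges the classes of $J_0$ with those of $J_2$ and the classes of $J_4$ with those of $J_3$, and it fixes those of $J_1$. So \ref{t2} also lists the lines in the second direction.
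\end{proof}

\end{document}
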